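\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\capp}{\operatorname{cap}_p}
\newcommand{\dist}{\operatorname{dist}}

\title{A Necessary and Sufficient Condition for Boundary H\"older Regularity of Elliptic Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the boundary points of an arbitrary bounded open set at which solutions of the Dirichlet problem with H\"older data are H\"older continuous. The result covers the Laplace equation, linear equations in divergence form, equations of $p$-Laplace type and positively homogeneous fully nonlinear equations. The condition counts the steps of a Harnack chain in which the distance to the boundary is replaced by a radius read off from the Wiener series. We show that this number governs the decay of solutions both from above and from below. In particular, all linear uniformly elliptic operators in divergence form have the same H\"older regular points. We also prove a necessary and sufficient Wiener criterion for the fully nonlinear equations, for which necessity was known only under additional assumptions.
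\end{abstract}

\section{Introduction}

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded open set and let $0\in\partial\Omega$. Wiener \cite{W} decided when every solution of the Dirichlet problem for the Laplace equation with continuous data is continuous at $0$: a series of capacities has to diverge. The same series works for all linear uniformly elliptic equations in divergence form \cite{LSW}, and there is an analogue for equations of $p$-Laplace type \cite{M70,KM}. In non-divergence form the answer depends on the operator. Bauman \cite{B} found it for linear equations with continuous coefficients. For positively homogeneous fully nonlinear equations, Lee and Lee \cite{LL} proved that a Wiener condition is sufficient. They obtained a converse when the operator is concave and its fundamental solution has scaling exponent less than $1$.

The corresponding question for H\"older continuity is less well understood. Lian, Zhang, Li and Hong \cite{LZLH} proved H\"older continuity at $0$ for many equations, assuming that $\Omega^c$ contains a fixed portion of each sphere in a quasi-geometric sequence of spheres about $0$. In divergence form, Maz'ya's estimate \cite{M63,M70} (see also \cite{GZ,HKM}) gives more: it is enough that the Wiener sum over the scales between $r$ and $1$ grows like $\log(1/r)$. Capacitary estimates in non-divergence form can be found in \cite{LL,DKK}. In the converse direction, H\"older estimates with uniform constants are tied to the capacity density condition; see \cite{An,Ai02,AS,CHMPZ}, and \cite{KLW} for nonlocal equations. However, H\"older continuity at one point requires neither capacity density nor logarithmic growth of the Wiener sum. Maz'ya \cite{M14} studied this pointwise property for linear operators in divergence form by means of their harmonic measure. To the best of our knowledge, the failure of necessity and the question whether the property depends on the operator both go back to him; see \cite{M14,M18}.

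In this paper we give a condition which is necessary and sufficient. To each $x\in\Omega$ we attach the largest dyadic radius $\rho(x)$ below which the Wiener sum centered at $x$ is small. Let $N(x,R)$ be the number of steps needed to get from $x$ to $\partial B_R$, when each step must be short compared with $\rho$ at both of its ends. We prove that $0$ is H\"older regular if and only if
\begin{equation}\label{e-intro}
\liminf_{\Omega\ni x\to0}\frac{N(x,|x|^\tau)}{\log(1/|x|)}>0\quad\text{for some }0<\tau<1
\end{equation}
(Theorem \ref{t-main}). Nothing else is assumed about $\Omega$. For equations in divergence form, \eqref{e-intro} involves only $\Omega$ and the growth exponent $p$. This gives the H\"older counterpart of the theorem of Littman, Stampacchia and Weinberger (Corollary \ref{c-indep}). For a fully nonlinear equation, \eqref{e-intro} is imposed on the operator and on its dual. For these equations we also prove the Wiener criterion without concavity and without any restriction on the scaling exponent (Theorem \ref{t-wiener}). Our results cover all the local equations in \cite{LZLH}. We do not treat nonlocal equations, and we do not try to optimize the H\"older exponent.

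The criterion comes from an upper and a lower bound of the form $e^{-cN}$ for solutions which vanish on the boundary near $0$. Under a uniform capacity density condition, $N$ is essentially the quasihyperbolic distance, and such bounds are familiar from Harnack chains and Ancona's strong barriers \cite{An}. Related ideas are Aikawa's capacitary width \cite{Ai15} and Shen's two-sided estimates for Schr\"odinger operators in terms of an Agmon distance \cite{S}. In a general open set, $\rho$ can change by an arbitrarily large factor in one step, and this is the main difficulty. For the upper bound we multiply the solution by a small power of $e^{\Phi}$, where $\Phi$ is a smoothed Wiener sum. This weight replaces the negative power of $\dist(\cdot,\partial\Omega)$ used with strong barriers. The product is bounded, and we show that it can always be increased by a fixed factor in a bounded number of steps. For the lower bound we prove a weak Harnack inequality across sets with a small Wiener sum. We then show that, along a shortest chain, the changes of scale cost no more than a multiple of the length.

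Section 2 contains the geometric condition and an example. The decay estimates and the characterization of H\"older regularity are proved in Section 3. Section 4 deals with the Wiener criterion and the solvability of the Dirichlet problem for fully nonlinear equations.

\section{Geometric conditions}

Throughout, $E=\mathbb R^n\setminus\Omega$, $B_r=B(0,r)$ and $0<\lambda\le\Lambda$. We consider two types of equations. The first is
\begin{equation}\tag{D}
\operatorname{div}A(x,\nabla u)=0.
\end{equation}
Here $A$ is measurable in $x$, continuous and strictly monotone in $\xi$, and for some $1<p\le n$,
\[
A(x,\xi)\cdot\xi\ge\lambda|\xi|^p,\quad |A(x,\xi)|\le\Lambda|\xi|^{p-1},\quad A(x,t\xi)=|t|^{p-2}tA(x,\xi)\quad(t\neq0).
\]
This includes the Laplace equation, the equations $(a^{ij}u_i)_j=0$ with measurable coefficients, and the $p$-Laplace equation. We leave out $p>n$, since then points have positive capacity and every boundary point is H\"older regular by Maz'ya's estimate. The second type is
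\begin{equation}\tag{N}
F(D^2u)=0,
\end{equation}
where, with $M^\pm$ the Pucci operators with constants $\lambda$ and $\Lambda$,
\[
M^-(X-Y)\le F(X)-F(Y)\le M^+(X-Y),\qquad F(tX)=tF(X)\quad(t>0).
\]
The \emph{dual} equation is the one satisfied by $-u$. For (D) it is the same equation, and for (N) it is given by $F^*(X)=-F(-X)$.

Subsolutions and supersolutions are taken in the weak sense for (D) and in the viscosity sense for (N). They are continuous unless we say otherwise. A constant is \emph{universal} if it depends only on $n,\lambda,\Lambda$ and $p$. A number is \emph{dyadic} if it equals $2^k$ with $k\in\mathbb Z$. All sums over $t$ run over dyadic numbers.

\begin{definition}[\textbf{Capacity density}]\label{d-delta}
Let $x\in\mathbb R^n$, $t>0$ and $K=E\cap\bar B(x,t)$. For (D), set
\[
\delta(x,t)=\left(\frac{\capp(K,B(x,2t))}{\capp(\bar B(x,t),B(x,2t))}\right)^{1/(p-1)},
\]
where $\capp(K,G)=\inf\{\int|\nabla\varphi|^p:\varphi\in C_c^\infty(G),\ \varphi\ge1\text{ on }K\}$. For (N), call $z$ \emph{admissible} if it is a subsolution in $B(x,2t)$ with $0\le z\le1$ and $z=0$ on $K$, and set
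\[
\delta(x,t)=\inf_{z\text{ admissible}}\ \inf_{B(x,t)}(1-z).
\]
\end{definition}

The second quantity is a variant of the capacity of Lee and Lee \cite{LL}, who also measure a set by the height of its potential. In both cases $0\le\delta\le1$, and $\delta=0$ if $K$ is empty.

\begin{definition}[\textbf{Wiener radius}]
Fix $0<\eta\le1$ and let
\[
W(x,r)=\sum_{t\le r}\delta(x,t).
\]
For $x\in\Omega$, the Wiener radius $\rho(x)$ is the largest dyadic $r$ with $W(x,r)\le\eta$.
\end{definition}

Clearly $\rho(x)\ge\dist(x,E)/2$. Since $\Omega$ is bounded, Lemma \ref{l-basic}(b) below shows that $\rho(x)$ is finite.

\begin{definition}[\textbf{Chains}]
Two points $x,y\in\Omega$ are \emph{neighbors} if
\[
|x-y|\le\tfrac1{16}\min(\rho(x),\rho(y)).
\]
A \emph{chain of length $k$} is a sequence $x_0,\dots,x_k\in\Omega$ in which consecutive points are neighbors. Let $d(x,y)$ be the least length of a chain from $x$ to $y$, and set
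\[
D(x,k)=\{y\in\Omega:d(x,y)\le k\},\qquad
N(x,R)=\inf\{d(x,y):y\in\Omega,\ |y|+\rho(y)/16\ge R\}.
\]
The value $\infty$ is allowed for $d$ and $N$.
\end{definition}

The function $d$ satisfies the triangle inequality, and all points close enough to a given $y\in\Omega$ are neighbors of $y$. Decreasing $\eta$ can only increase $d$ and $N$.

\begin{condition}[\textbf{H}]
The set $\Omega$ satisfies (H) at $0$ if there are $0<\eta\le1$, $0<\tau<1$, $\nu>0$ and $0<r_0<1$ such that
\[
N(x,|x|^\tau)\ge\nu\log\frac1{|x|},\qquad\forall\,x\in\Omega\cap B_{r_0}.
\]
\end{condition}

For (D), this condition depends only on $\Omega$ and $p$. It follows from
\begin{equation}\label{e-avg}
\liminf_{r\to0}\frac1{\log(1/r)}\sum_{r\le t\le1}\delta(0,t)>0,
\end{equation}
and hence from the capacity density condition and from the hypotheses of \cite{LZLH}; see Remark \ref{r-compare}. Unlike \eqref{e-avg}, it also detects narrow passages.

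\begin{example}
Consider (D) with $n\ge3$ and $p=2$. For $k\ge1$ let $R_k=2^{-2^k}$ and $\Gamma_k=\partial B_{R_k}\setminus B(R_ke_1,R_k^2)$, and set
\[
\Omega=B_1\setminus\Big(\{0\}\cup\bigcup_{k\ge1}\Gamma_k\Big).
\]
For $R_{k+1}\le t<R_k$ we have $\delta(0,t)\le C(R_{k+1}/t)^{n-2}$. The sum in \eqref{e-avg} is therefore $O(\log\log(1/r))$, and Maz'ya's estimate gives only a logarithmic modulus of continuity.

Nevertheless (H) holds with $\tau=1/8$. Let $R_{k+2}\le|x|<R_{k+1}$ with $k$ large, so that $|x|^\tau\ge\sqrt{R_k}$. Write $q(y)=\dist(y,\Gamma_k)$. If $y\in\Omega\cap B_{R_k}$ and $2q(y)\le t<4q(y)$, then $B(y,t)$ contains a piece of $\Gamma_k$ of area at least $ct^{n-1}$, so $\delta(y,t)\ge c$. For small $\eta$ this gives $\rho(y)\le4q(y)$, and a step from $y$ has length at most $q(y)/4$. Hence a chain counted by $N(x,|x|^\tau)$ must leave $B_{R_k}$, and it first does so through the hole, from a point where $q\le3R_k^2$. It starts with $q\ge R_k/2$, and each step until then multiplies $q$ by at least $3/4$. Thus $N(x,|x|^\tau)\ge c\log(1/R_k)\ge(c/4)\log(1/|x|)$.
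\end{example}

\section{Boundary H\"older regularity}

We use the following known facts. See \cite{HKM} for (D), and \cite{CC} and \cite[Section 2]{LL} for (N).

\medskip
\noindent(P1) The comparison principle, the Harnack inequality and the Harnack convergence theorem hold. The Dirichlet problem with continuous data is solvable in bounded open sets with a uniform exterior sphere condition. If $u$ is a subsolution in an open set $G$, so is $au+b$ for $a\ge0$. The pasting lemma holds. In particular, if $U$ is a component of $\{u>b\}$, then $(u-b)\chi_U$ is a subsolution in $G$.

\medskip
\noindent(P2) (Weak Harnack inequality.) Let $v\ge0$ in $B(x,2t)$ be a lower semicontinuous supersolution of (D), or let it satisfy $M^-(D^2v)\le0$. Then, for universal $\varepsilon>0$ and $C$,
\[
\Big(t^{-n}\int_{B(x,t)}v^\varepsilon\Big)^{1/\varepsilon}\le C\inf_{B(x,t)}v.
\]
For (D) we always use the representative which equals its essential lower limit.

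\medskip
\noindent(P3) For (N), a subsolution minus a supersolution satisfies $M^+(D^2z)\ge0$ with universal ellipticity constants \cite[Theorem 5.3]{CC}. If $z\ge0$ and $M^+(D^2z)\ge0$ in $B(x,t)$, then by \cite[Theorem 4.8]{CC}, with the same $\varepsilon$ as in (P2),
\[
\sup_{B(x,t/2)}z\le C\Big(t^{-n}\int_{B(x,t)}z^\varepsilon\Big)^{1/\varepsilon}.
\]

\noindent(P4) For (D), let $K\subset\bar B(x,t)$ be compact and $B=B(x,2t)$. The \emph{potential} $w$ of $K$ in $B$ is the lower semicontinuous regularization of the infimum of all nonnegative $A$-superharmonic functions in $B$ that are at least $1$ on $K$. It is a supersolution in $W^{1,p}_0(B)$ with $0\le w\le1$ and $w=1$ a.e.\ on $K$. In $B\setminus K$ it is a solution and equals that infimum. Moreover \cite[Chapters 6 and 8]{HKM},
\[
\int_B|\nabla w|^p\le C\capp(K,B),\qquad \inf_{B(x,t)}w\ge c\big(t^{p-n}\capp(K,B)\big)^{1/(p-1)}.
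\]
If $\mu=-\operatorname{div}A(\cdot,\nabla w)$ and $B(x,3r)\subset B$, the estimate of Kilpel\"ainen and Mal\'y \cite[Theorem 1.6]{KM} states that
\begin{equation}\label{e-wolff}
w(x)\le C\inf_{B(x,r)}w+C\int_0^{2r}\Big(\frac{\mu(B(x,s))}{s^{n-p}}\Big)^{1/(p-1)}\frac{ds}s.
\end{equation}

Our first lemma collects standard properties of $\delta$.

\begin{lemma}\label{l-basic}
There are positive universal constants $C$, $\varepsilon'$ and $c_1$ such that:

(a) If $B(y,t)\subset B(x,t')$ and $t'\le4t$, then $\delta(y,t)\le C\delta(x,t')$.

(b) $|E\cap B(x,t)|\le C\delta(x,t)^{\varepsilon'}t^n$.

(c) If $z\ge0$ is a subsolution in $B(x,2r)$ and $z=0$ on $E\cap\bar B(x,r)$, then
\[
z(y)\le\exp\Big(-c_1\sum_{|y-x|\le t\le r}\delta(x,t)\Big)\sup_{B(x,2r)}z,\qquad\forall\,y\in B(x,2r).
\]
\end{lemma}

\begin{proof}
For (D), (a) follows by multiplying a test function by a cut-off and using the Poincar\'e inequality. The same inequality gives (b). For (N), let $z$ be admissible for $(x,t')$. It is then admissible for $(y,t)$, and (P2) gives
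\[
\delta(y,t)\le\inf_{B(y,t)}(1-z)\le C\inf_{B(x,t')}(1-z).
\]
This proves (a). Part (b) follows from (P2), because $1-z=1$ on $E\cap B(x,t)$ when $z$ is admissible for $(x,t)$.

For $t\le r$, the function in (c) satisfies $\sup_{\bar B(x,t)}z\le(1-c_1\delta(x,t))\sup_{B(x,2t)}z$. This follows from (P4) for (D) and from the definition for (N). Iteration gives (c).
\end{proof}

We turn to the upper bound, for which $\eta\in(0,1]$ is arbitrary. For $x\in\Omega$, let $s(x)$ be the least dyadic $s$ with $W(x,s)>\eta/2$. Since $W(x,2\rho(x))>\eta$, we have
\begin{equation}\label{e-s}
s(x)\le2\rho(x),\qquad W(x,s(x)/2)\le\frac\eta2,\qquad\sum_{s(x)\le t\le2\rho(x)}\delta(x,t)>\frac\eta2.
\end{equation}
Put $\theta=1-e^{-c_1\eta/2}$.

\begin{lemma}\label{l-level}
Let $x\in\Omega$, and let $u\ge0$ be a subsolution in $B=B(x,2s(x))$ which vanishes on $E\cap B$. Let $0\le b<M$ and $K\in\mathbb N$. Suppose that
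\[
u\le M\ \text{ on }D(x,K)\cap B,\qquad u(x)>M-\theta(M-b).
\]
Then for $k=0,\dots,K$ there is $y_k\in\Omega\cap B$ with $d(x,y_k)=k$ and $u(y_k)>b$.
\end{lemma}

\begin{proof}
Let $U\subset\Omega$ be the component of $\{u>b\}\cap B$ containing $x$. If $U\subset D(x,K)$, then Lemma \ref{l-basic}(c) applied to $(u-b)\chi_U$ gives $u(x)-b\le(1-\theta)(M-b)$, contrary to the hypothesis. So $d(x,\cdot)$ exceeds $K$ somewhere in $U$. If it omitted a value $k\in\{1,\dots,K\}$ on $U$, then $U\cap\{d(x,\cdot)<k\}$ and $U\cap\{d(x,\cdot)>k\}$ would be open, because nearby points are neighbors. They would disconnect $U$.
\end{proof}

\begin{lemma}\label{l-count}
Let $x\in\Omega$, $s>0$ and $Q\ge1$. Suppose that for $k=0,\dots,K$ there are $y_k\in\Omega$ and $y_k'\in\Omega\cap B(x,4s)$ with
\[
d(x,y_k)=k,\qquad d(y_k,y_k')\le K',\qquad\rho(y_k')\ge s/Q.
\]
Then $K<C_nQ^n(K'+1)$, where $C_n$ is an integer depending only on $n$.
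\end{lemma}

\begin{proof}
Cover $B(x,4s)$ by at most $CQ^n$ sets of diameter at most $s/(16Q)$. If $y_k'$ and $y_l'$ lie in the same set, they are neighbors, and so $|k-l|\le2K'+1$. Each set thus accounts for at most $2K'+2$ indices.
\end{proof}

Let $K_0=8^nC_n$. Taking $K'=0$ and $Q=8$, we see that in Lemma \ref{l-level} with $K=K_0$,
\begin{equation}\label{e-down}
\rho(y_k)<s(x)/8\quad\text{for at least one }k.
\end{equation}
Repeating this step leads to a point where the Wiener sum is large and $u$ is still not small.

\begin{lemma}\label{l-descent}
There is a universal $c_2>0$, and for each integer $L\ge1$ there is an integer $K_1=K_1(n,\theta,L)\ge8$, with the following property. Let $y\in\Omega$, and suppose that $\rho\le r$ on $D(y,K_1)$. Then $D(y,K_1)\subset B(y,K_1r)$. If $u\ge0$ is a subsolution in this ball which vanishes on $E$, and
\[
u(y)\ge1/2,\qquad u\le2\ \text{ on }D(y,K_1),
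\]
then some $y^*\in D(y,K_1)$ satisfies $u(y^*)\ge1/4$ and $W(y^*,8r)\ge c_2\eta L$.
\end{lemma}

\begin{proof}
Let $\epsilon_i=\theta^{L-i}/4$ for $0\le i\le L$. Choose an integer $J>2/\epsilon_0$ and set $K_1=JLK_0$. Every $x\in D(y,K_1)$ has $|x-y|\le K_1r/16$ and $2s(x)\le4r$. Hence $B(x,2s(x))\subset B(y,K_1r)$.

The numbers $m_j=\sup_{D(y,jLK_0)}u$, $0\le j\le J$, are nondecreasing and lie in $[1/2,2]$. So $m_{j+1}-m_j<\epsilon_0$ for some $j<J$. Put $M=m_{j+1}$ and choose $x_0\in D(y,jLK_0)$ with $u(x_0)>M-\epsilon_0$.

Suppose that $i<L$, $x_i\in D(x_0,iK_0)$ and $u(x_i)>M-\epsilon_i$. Then $u\le M$ on $D(x_i,K_0)$. Since $\epsilon_i=\theta\epsilon_{i+1}$, Lemma \ref{l-level} applies at $x_i$ with $b=M-\epsilon_{i+1}$. Write $s_i=s(x_i)$. By \eqref{e-down}, there is $x_{i+1}\in D(x_i,K_0)$ with
\[
u(x_{i+1})>M-\epsilon_{i+1},\qquad|x_{i+1}-x_i|<2s_i,\qquad\rho(x_{i+1})<s_i/8.
\]

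Let $y^*=x_L$. Then $u(y^*)>M-1/4\ge1/4$. Since $s_{i+1}<s_i/4$, we have $|y^*-x_i|<3s_i$. So $B(x_i,t)\subset B(y^*,4t)$ for $t\ge s_i$. By Lemma \ref{l-basic}(a) and \eqref{e-s},
\[
\sum_{4s_i\le t\le8\rho(x_i)}\delta(y^*,t)\ge c_2\eta,\qquad0\le i<L.
\]
These ranges of $t$ lie in $(0,8r]$, and they are disjoint because $8\rho(x_{i+1})<s_i$. Summing over $i$ finishes the proof.
\end{proof}

We can now prove the decay estimate. It applies, for instance, to a solution $0\le u\le1$ in $\Omega\cap B_{300R}$ which vanishes continuously on $\partial\Omega\cap B_{300R}$ and is extended by zero.

\begin{theorem}\label{t-upper}
Let $0<\eta\le1$. Let $0\le u\le1$ be a subsolution of (D) or (N) in $B_{300R}$ which vanishes on $E\cap B_{300R}$. Then
\[
u(x)\le e^{-cN(x,R)},\qquad\forall\,x\in\Omega\cap B_R,
\]
where $c>0$ depends only on $\eta$ and universal constants.
\end{theorem}

\begin{proof}
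We first smooth the Wiener sum. For $y\in\Omega$ set
\[
\phi_t(y)=\sup_{y'\in\mathbb R^n}\delta(y',t)\Big(1-\frac{|y-y'|}t\Big)^+,\qquad\Phi(y)=\sum_{t\le32R}\phi_t(y).
\]
The function $\phi_t$ is $(1/t)$-Lipschitz, and $\delta(y,t)\le\phi_t(y)\le\min(1,C\delta(y,2t))$ by Lemma \ref{l-basic}(a). Hence $\Phi(y)\le CW(y,64R)<\infty$. Let $V=ue^{a\Phi}$. By Lemma \ref{l-basic}(c), if $a>0$ is below a universal constant, then
\begin{equation}\label{e-V}
u\le V\le1\quad\text{in }\Omega\cap B_{129R}.
\end{equation}

We will choose $a$ and an integer $K$, depending only on $\eta$ and universal constants, so that the following holds.

\medskip
\noindent\emph{Claim. If $x\in\Omega$, $|x|+\rho(x)/16<R$ and $u(x)>0$, then there is $y\in D(x,K)\cap B_{129R}$ with $V(y)>e^aV(x)$.}
\medskip

The claim implies the theorem. Start from $x\in\Omega\cap B_R$ with $u(x)>0$, and apply the claim as long as possible. By \eqref{e-V}, the process stops after $j\le a^{-1}\log(1/u(x))$ applications, at a point $y$ with $|y|+\rho(y)/16\ge R$. Thus $N(x,R)\le jK$, and we may take $c=a/K$.

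Suppose that the claim fails at $x$. It is unchanged when $u$ is multiplied by a positive constant, and we will not use $u\le1$ again. So we may assume $u(x)=1$. Let $s=s(x)$. Then $s<32R$ and $B(x,4s)\subset B_{129R}$. By \eqref{e-s},
\[
\sum_{t\le s}\phi_t(x)\le2+CW(x,s/2)\le C.
\]
For $y\in\Omega\cap B(x,4s)$ we also have $\sum_{t>s}|\phi_t(y)-\phi_t(x)|\le4$. Therefore $\Phi(y)\ge\Phi(x)+W(y,s)-C_0$ with $C_0$ universal. The failure of the claim now gives
\begin{equation}\label{e-fail}
u(y)\le Me^{-aW(y,s)}\quad\text{for }y\in D(x,K)\cap B(x,4s),\qquad M:=e^{a(1+C_0)}.
\end{equation}

The constants are chosen in the following order. Take $a$ so small that \eqref{e-V} holds and $M\le1+\theta/2$. Take $L$ with $2e^{-ac_2\eta L}<1/4$. Let $K_1$ be given by Lemma \ref{l-descent}, and let
\[
K=K_1+C_nK_1^n(K_1+1).
\]

Since $M-\theta(M-1/2)\le1-\theta^2/2<u(x)$, Lemma \ref{l-level} applies with $b=1/2$. It gives points $y_k\in\Omega\cap B(x,2s)$ with $d(x,y_k)=k$ and $u(y_k)>1/2$.

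Fix $k\le K-K_1$, and suppose that $\rho\le s/K_1$ on $D(y_k,K_1)$. Then $D(y_k,K_1)\subset D(x,K)\cap B(x,3s)$, so $u\le2$ there. Lemma \ref{l-descent} with $r=s/K_1$ gives a point $y^*$ of this set with $u(y^*)\ge1/4$ and $W(y^*,s)\ge c_2\eta L$. This contradicts \eqref{e-fail} and the choice of $L$.

Hence there is a chain of length at most $K_1$ from $y_k$ to a point where $\rho>s/K_1$. Let $y_k'$ be the first such point on the chain. Each step up to $y_k'$ has length at most $s/(16K_1)$, so $y_k'\in B(x,3s)$. We have found such a point for each $k=0,\dots,K-K_1$. Lemma \ref{l-count} with $Q=K'=K_1$ gives $K-K_1<C_nK_1^n(K_1+1)$. This contradiction proves the claim.
\end{proof}

For the lower bound we need auxiliary solutions. Given a ball $B=B(x,t)$ and $0<\sigma<t$, let $K^\sigma_B$ be the closed $\sigma$-neighborhood of $E\cap\bar B$. Let $h^\sigma_B$ be the solution in $B(x,2t)\setminus K_B^\sigma$ with
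\[
h_B^\sigma=0\ \text{ on }K_B^\sigma,\qquad h_B^\sigma=1\ \text{ on }\partial B(x,2t).
\]
It exists by (P1). It is a subsolution in $B(x,2t)$ with values in $[0,1]$, and it increases as $\sigma$ decreases. If $E\cap\bar B$ is empty, then $h_B^\sigma\equiv1$.

The next lemma takes the place of \eqref{e-wolff} for equations without divergence structure.

\begin{lemma}\label{l-tele}
Consider (N). Let $x\in\mathbb R^n$, let $t\le r$ be dyadic, and suppose that $W(x,r)<\gamma$. Then for all small $\sigma$, the function $h=h^\sigma_{B(x,r)}$ satisfies
\[
\sup_{B(x,t)}h\ge1-C\gamma,
\]
with $C$ universal. If $\bar B(x,t)\subset\Omega$, then also $h(x)\ge1-C\gamma$.
\end{lemma}

\begin{proof}
Let $B^j=B(x,2^{-j}r)$, $t=2^{-J}r$ and $v_j=1-h^\sigma_{B^j}$ for $0\le j\le J$. Let $z$ be admissible for $B^j$ and let $\epsilon>0$. For small $\sigma$ we have $z\le\epsilon$ on $K_{B^j}^\sigma$, and then $z-\epsilon\le h_{B^j}^\sigma$ by comparison. Hence $\limsup_{\sigma\to0}\inf_{B^j}v_j\le\delta(x,2^{-j}r)$. So for all sufficiently small $\sigma<t/4$,
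\[
\sum_{j=0}^J\inf_{B^j}v_j<\gamma.
\]

Let $j<J$. The sets $K^\sigma_{B^j}$ and $K^\sigma_{B^{j+1}}$ coincide inside $B^{j+2}$. In that ball, $v_j-v_{j+1}$ vanishes on their common part and is a difference of two solutions elsewhere. Thus $z_j=(v_j-v_{j+1})^+$ satisfies $M^+(D^2z_j)\ge0$ in the whole of $B^{j+2}$. Moreover $z_j\le v_j$, and $M^-(D^2v_j)\le0$ in $B^{j-1}$. By (P3) and then (P2),
\[
\sup_{B^{j+3}}(v_j-v_{j+1})\le C\Big(\frac1{|B^j|}\int_{B^j}v_j^\varepsilon\Big)^{1/\varepsilon}\le C\inf_{B^j}v_j.
\]
Summing over $j$ gives $v_0\le v_J+C\gamma$ in $B^{J+2}$. By (P2), $\inf_{B^{J+2}}v_J\le C\inf_{B^J}v_J\le C\gamma$, which proves the first assertion. If $\bar B(x,t)\subset\Omega$, then $v_J\equiv0$, which proves the second.
\end{proof}

Next comes a weak Harnack inequality for functions which are supersolutions only in $\Omega$. For (D) it is close to the pointwise estimates of Mal\'y \cite{Ma}. Level sets of such functions are understood as subsets of $\Omega$.

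\begin{lemma}\label{l-harnack}
There are universal $\eta_0,c_0\in(0,1)$ with the following property. Let $x\in\Omega$, let $r$ be dyadic, and suppose that $W(x,r)\le\eta_0$. Then $|E\cap B(x,r/8)|\le|B_{r/16}|/4$. Moreover, if $u\ge0$ is a supersolution in $\Omega$, $m>0$ and
\[
|\{u\ge m\}\cap B(x,r/8)|\ge|B_{r/16}|/4,
\]
then $u(x)\ge c_0m$, and $|\{u\ge c_0m\}\cap B(x,t)|\ge|B_t|/2$ for all $0<t\le r/8$.
\end{lemma}

\begin{proof}
The first assertion follows from Lemma \ref{l-basic}(b). For the second, we scale so that $r=m=1$. In this proof all balls $B_t$ are centered at $x$. Given $\kappa>0$, we will find $\eta_0$ and $c>0$, depending only on $\kappa$ and universal constants, and a function $w\ge0$ to which (P2) applies in $B_{1/4}$, such that
\begin{equation}\label{e-w}
w(x)\le\kappa,\qquad w\ge1\ \text{ a.e.\ on }E\cap B_{1/4},\qquad u\ge c(1-w)\ \text{ in }\Omega\cap B_{1/4}.
\end{equation}
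This is enough. Indeed, (P2) gives $|\{w>1/2\}\cap B_t|\le C\kappa^\varepsilon|B_t|$ for $t\le1/8$, so a small universal $\kappa$ yields the lemma with $c_0=c/2$.

Consider (N) first. Lemma \ref{l-tele} gives a subsolution $h$ in $B_2$ which vanishes near $E\cap\bar B_1$ and has $1-h(x)\le C\eta_0$. Extend $v=\min(u+1-h,1)$ by $1$ to $E$. By (P3), $M^-(D^2v)\le0$ in $B_1$. Also $v=1$ where $u\ge1$. By (P2), $v\ge c$ in $B_{1/2}$ for a universal $c\in(0,1)$. Then $w=(1-h)/c$ satisfies \eqref{e-w} if $\eta_0$ is small.

Now consider (D). Since $\delta(x,1)\le\eta_0$, there is $\psi\in C_c^\infty(B_2)$ with $0\le\psi\le1$, $\psi=1$ near $E\cap\bar B_1$ and $\int|\nabla\psi|^p\le C\eta_0^{p-1}$. For $T>1$ let
\[
G=\min(\log^+(1/u),T),\qquad\gamma=\eta_0^{1-1/p}+1/T.
\]
For $0\le\varphi\in C_c^\infty(\Omega)$, testing with $(u+\epsilon)^{1-p}\varphi^p$ and letting $\epsilon\to0$ gives the usual logarithmic estimate $\int\varphi^p|\nabla G|^p\le C\int|\nabla\varphi|^p$. Take $\varphi=\zeta(1-\psi)$, where $\zeta\in C_c^\infty(B_1)$ is a cut-off equal to $1$ on $B_{1/2}$. We obtain $\int_{B_{1/2}}(1-\psi)^p|\nabla G|^p\le C$.

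It follows that the continuous function $f=\psi+(1-\psi)G/T$ satisfies $\|\nabla f\|_{L^p(B_{1/2})}\le C\gamma$. On $\{u\ge1\}\cap B_{1/8}$, whose measure is bounded below, we have $f=\psi$, and $\|\psi\|_{L^p}\le C\gamma$. The Poincar\'e inequality gives $\|f\|_{W^{1,p}(B_{1/2})}\le C\gamma$. Moreover $f=1$ on the compact set
\[
K=(E\cap\bar B_{1/4})\cup\{y\in\Omega\cap\partial B_{1/4}:u(y)\le e^{-T}\}.
\]
Multiplying $f$ by a cut-off, we get $\capp(K,B_{1/2})\le C\gamma^p$.

Let $w$ be the potential of $K$ in $B_{1/2}$. Each boundary point of $\Omega\cap B_{1/4}$ either lies in $K$ or is a point of $\Omega$ where $e^Tu>1$. By comparison, $e^Tu\ge1-v$ in $\Omega\cap B_{1/4}$ for every nonnegative $A$-superharmonic $v$ in $B_{1/2}$ with $v\ge1$ on $K$. Hence $u\ge e^{-T}(1-w)$ there.

It remains to estimate $w(x)$. The measure $\mu$ of $w$ is supported in $K$. Let $t\le1/8$, and let $0\le\varphi\in C_c^\infty(B_{2t})$ be at least $1$ on $K\cap\bar B_t=E\cap\bar B_t$. By H\"older's inequality and the Caccioppoli inequality for the subsolution $1-w$,
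\[
\mu(B_t)\le\int\varphi^p\,d\mu\le C\Big(\int\varphi^p|\nabla w|^p\Big)^{1-1/p}\Big(\int|\nabla\varphi|^p\Big)^{1/p}\le C\int|\nabla\varphi|^p.
\]
Thus $\mu(B_t)\le Ct^{n-p}\delta(x,t)^{p-1}$. Also $\inf_{B_{1/16}}w\le C\|w\|_{L^p}\le C\|\nabla w\|_{L^p}\le C\gamma$. Now \eqref{e-wolff} with radius $1/16$ gives $w(x)\le C\gamma+C\eta_0$. This is at most $\kappa$ if $T$ is large and $\eta_0$ is small.
\end{proof}

The following theorem shows that the decay in Theorem \ref{t-upper} is sharp in every open set, up to constants and a fixed dilation of $R$.

\begin{theorem}\label{t-lower}
Let $0<\eta\le\eta_0$. Let $u\ge0$ be a supersolution of (D) or (N) in $\Omega$ with $u\ge1$ in $\Omega\setminus B_R$. Then
\[
u(x)\ge c_0^{\,9N(x,R)+1},\qquad\forall\,x\in\Omega.
\]
\end{theorem}

\begin{proof}
We may assume that $N=N(x,R)$ is finite. Let $x=x_0,\dots,x_N$ be a chain realizing it, and write $\rho_i=\rho(x_i)$ and $\ell_i=\min(\rho_i,\rho_{i+1})$. By minimality, $|x_i|+\rho_i/16<R$ for $i<N$, and
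\begin{equation}\label{e-min}
x_i\text{ and }x_j\text{ are not neighbors if }|i-j|\ge2.
\end{equation}

Say that $(y,t)$ \emph{has level} $m$ if $u\ge m$ on at least half of $B(y,t/16)$. Lemma \ref{l-harnack} gives the following rule. If $r\le\rho(y)$ is dyadic, $|y-y'|\le r/16$ and $(y',r)$ has level $m$, then $u(y)\ge c_0m$ and $(y,t)$ has level $c_0m$ for all $t\le2r$.

There is a point $y'$ with $|y'|\ge R$ and $|y'-x_N|\le\rho_N/16$. At least half of $B(y',\rho_N/16)$ lies outside $B_R$, and at most a quarter lies in $E$. By Lemma \ref{l-harnack}, $u(x_N)\ge c_0$ and $(x_N,t)$ has level $c_0$ for all $t\le\rho_N$.

Suppose that $(x_{i+1},t)$ has level $m$ for all $t\le\rho_{i+1}$. Apply the rule once with $y=x_i$, $y'=x_{i+1}$ and $r=\ell_i$. Then apply it $n_i=\log_2(\rho_i/\ell_i)$ times with $y=y'=x_i$ and $r=\ell_i,2\ell_i,\dots,\rho_i/2$. We find that $u(x_i)\ge c_0m$, and that $(x_i,t)$ has level $c_0^{1+n_i}m$ for all $t\le\rho_i$. By backward induction,
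\[
u(x)\ge c_0^{\,1+N+S},\qquad S=\sum_{i<N}n_i.
\]
It remains to prove that $S\le8N$.

The number $S$ counts the pairs $(i,t)$ with $i<N$, $t$ dyadic and $\ell_i<t\le\rho_i$. Fix such a pair. We first check that $|x_N-x_i|>\rho_i/32$. Otherwise, the inequalities $|x_i|+\rho_i/16<R\le|x_N|+\rho_N/16$ give $\rho_N>\rho_i/2$, that is, $\rho_N\ge\rho_i$. Then $x_i$ and $x_N$ are neighbors. So $i=N-1$ and $\ell_i=\rho_i$, a contradiction.

Hence there is a first index $j^*>i$ with $|x_{j^*}-x_i|>t/32$. We have $\ell_j\le t$ for $i\le j<j^*$. For $j=i$ and $j=i+1$, this holds because $\rho_{i+1}=\ell_i<t$. For $j\ge i+2$, it holds because \eqref{e-min} and $|x_j-x_i|\le t/32$ force $\rho_j<t/2$. Since $|x_{j+1}-x_j|\le\ell_j/16$, we conclude that
\[
1\le2\sum_{j}\frac{\ell_j}t,
\]
where the sum is over all $j<N$ with $\ell_j\le t$ and $|x_j-x_i|\le t/32$.

Now sum over the pairs $(i,t)$. For fixed $j$ and $t$, the points $x_i$ with $\rho_i\ge t$ and $|x_i-x_j|\le t/32$ are neighbors of one another. By \eqref{e-min} there are at most two such indices $i$. Therefore
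\[
S\le4\sum_{j<N}\ \sum_{t\ge\ell_j}\frac{\ell_j}t=8N.\qedhere
\]
\end{proof}

We come to the main result. For a bounded function $g$ on $\partial\Omega$, let $\overline Hg$ be the upper Perron solution. It is the infimum of all superharmonic functions of the equation in $\Omega$ which are bounded below and have lower limit at least $g$ on $\partial\Omega$. The lower Perron solution $\underline Hg$ is defined symmetrically. Both are solutions, and $\underline Hg\le\overline Hg$; see \cite[Chapter 9]{HKM} and \cite[Section 2]{LL}. A solution in $C(\bar\Omega)$ with boundary values $g$ coincides with both. We write
\[
[g]_\alpha=\sup_{x\in\partial\Omega\setminus\{0\}}\frac{|g(x)-g(0)|}{|x|^\alpha},\qquad g_\alpha(x)=|x|^\alpha.
\]

\begin{theorem}\label{t-main}
Let $\Omega$ be a bounded open set with $0\in\partial\Omega$, and consider an equation (D) or (N). The following are equivalent.

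(i) $\Omega$ satisfies (H) at $0$ for the equation and for its dual.

(ii) For every $0<\alpha\le1$ there are $\beta>0$ and $C$ such that, for every bounded $g$ with $[g]_\alpha<\infty$, both $u=\overline Hg$ and $u=\underline Hg$ satisfy
\[
|u(x)-g(0)|\le C|x|^\beta\big(\sup|g|+[g]_\alpha\big),\qquad\forall\,x\in\Omega.
\]

(iii) For some $0<\alpha\le1$ and $\beta>0$, the functions $\underline Hg_\alpha$ and $\overline H(-g_\alpha)$ are $O(|x|^\beta)$ as $x\to0$.

\noindent If (i) holds with constants $\eta,\tau,\nu$, one can take $\beta=\min(\alpha\tau,c\nu)$ in (ii), with $c$ from Theorem \ref{t-upper}. If (iii) holds, then (i) holds with every $\eta\le\eta_0$.
\end{theorem}

We call $0$ \emph{H\"older regular} if (ii) holds.

\begin{proof}
Assume (i). For $R>0$ define
\begin{equation}\label{e-b}
b_R=\lim_{\sigma\to0}h^\sigma_{B_R}\ \text{ in }\Omega\cap B_{2R},\qquad b_R=1\ \text{ in }\Omega\setminus B_{2R}.
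\end{equation}
The limit is increasing. So $b_R$ is a solution in $\Omega\cap B_{2R}$, takes values in $[0,1]$, and tends to $1$ on $\partial B_{2R}$. By pasting, it is a supersolution in $\Omega$. The definition of $\overline Hg$ gives
\begin{equation}\label{e-barrier}
\overline Hg-g(0)\le\sup_{\partial\Omega\cap\bar B_{2R}}|g-g(0)|+2b_R\sup|g|\quad\text{in }\Omega.
\end{equation}
Given $x\in\Omega\cap B_{r_0}$, take $R=300|x|^\tau$. Theorem \ref{t-upper} applies to each $h_{B_R}^\sigma$, and so
\[
b_R(x)\le e^{-cN(x,|x|^\tau)}\le|x|^{c\nu}.
\]
Together with \eqref{e-barrier}, this gives the required upper bound for $\overline Hg(x)-g(0)$. For $|x|\ge r_0$ the bound is trivial. The same argument for the dual equation and $-g$ bounds $g(0)-\underline Hg(x)$. This proves (ii), and (ii) clearly implies (iii).

Assume (iii), and let $u=\underline Hg_\alpha$. We first show that, for some positive constants $c'$ and $q$,
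\begin{equation}\label{e-poly}
u(y)\ge c'|y|^q,\qquad\forall\,y\in\Omega.
\end{equation}
Choose $R_*$ with $\Omega\subset B_{R_*}$. For $0<r\le R_*$, let $v_r$ be the solution in $B_{4R_*}\setminus\bar B_r$ which equals $0$ on $\bar B_r$ and $1$ on $\partial B_{4R_*}$. Then $r^\alpha v_r$ is a subsolution in $B_{4R_*}$ lying below $g_\alpha$, so $u\ge r^\alpha v_r$. On $\partial B_{2R_*}$ we have $v_r\ge\min_{\partial B_{2R_*}}v_{R_*}>0$. Take $r=|y|/2$, and apply the Harnack inequality to $v_r$ in $O(1+\log(R_*/r))$ balls along the ray through $y$. This gives \eqref{e-poly}.

Let $\eta\le\eta_0$. By \eqref{e-poly}, Theorem \ref{t-lower} applies to $u/(c'R^q)$ for every $R>0$. Hence, for $x\in\Omega$ near $0$,
\[
C|x|^\beta\ge u(x)\ge c'R^q\,c_0^{\,9N(x,R)+1}.
\]
Take $R=|x|^\tau$ with $\tau=\min(1/2,\beta/(2q))$. Then
\[
9\log(1/c_0)\,N(x,|x|^\tau)\ge\frac\beta2\log\frac1{|x|}-C,
\]
which is (H). Finally, $-\overline H(-g_\alpha)$ is the lower Perron solution of the dual equation with data $g_\alpha$. So (H) holds for the dual equation as well.
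\end{proof}

For (D), condition (H) does not involve the coefficients. This has the following consequence.

\begin{corollary}\label{c-indep}
A boundary point is H\"older regular for an equation (D) if and only if it is H\"older regular for the $p$-Laplace equation. In particular, every uniformly elliptic equation $(a^{ij}u_i)_j=0$ with bounded measurable coefficients has the same H\"older regular points as the Laplace equation.
\end{corollary}

The inhomogeneous problems of \cite{LZLH} are covered too. Below, $u\in S(\lambda,\Lambda,f)$ means that $M^+(D^2u)\ge-|f|$ and $M^-(D^2u)\le|f|$ in the $L^n$-viscosity sense of \cite{CCKS}.

\begin{corollary}
Let $u\in C(\bar\Omega)$ have boundary values $g$ with $[g]_\alpha<\infty$. Assume one of the following:

(a) $(a^{ij}u_i)_j=f$ in $\Omega$, with $a^{ij}$ as above and $f\in L^q(\Omega)$, $q>n/2$, and (H) holds at $0$ for $p=2$;

(b) $u\in S(\lambda,\Lambda,f)$ in $\Omega$, with $f\in L^q(\Omega)$, $q=n$, and (H) holds at $0$ for $F=M^+$.

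\noindent Then, with $\beta=\min(\alpha\tau,(2-n/q)\tau,c\nu)$ and $C$ independent of $u$, $f$ and $g$,
\[
|u(x)-u(0)|\le C|x|^\beta\big(\|u\|_{L^\infty(\Omega\cap B_1)}+\|f\|_{L^q(\Omega\cap B_1)}+[g]_\alpha\big),\qquad\forall\,x\in\Omega\cap B_1.
\]
\end{corollary}

\begin{proof}
We may assume that $|x|<r_0$ and $R=300|x|^\tau<1$. Extend $f$ by zero. Let $w$ vanish on $\partial B_R$ and solve $(a^{ij}w_i)_j=-|f|$ in case (a), or $M^+(D^2w)=-|f|$ in the strong sense in case (b). Then $0\le w\le CR^{2-n/q}\|f\|_{L^q(B_R)}$; see \cite[Theorem 8.16]{GT} and \cite[Corollary 3.10]{CCKS}. The two functions
\[
\big(\pm(u-u(0))-w-[g]_\alpha R^\alpha\big)^+,
\]
extended by zero to $E$, are subsolutions in $B_R$ of $(a^{ij}z_i)_j=0$ or of $M^+(D^2z)=0$, respectively. They are bounded by $2\|u\|_{L^\infty(\Omega\cap B_1)}$. The estimate follows from Theorem \ref{t-upper} and (H).
\end{proof}

\begin{remark}\label{r-compare}
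Let $\eta\le\eta_0$. Apply Theorem \ref{t-lower} to $b_{R/2}$ from \eqref{e-b}, and Lemma \ref{l-basic}(c) to $h^\sigma_{B_{R/2}}$. This gives
\[
N(x,R)\ge c\sum_{|x|\le t\le R/2}\delta(0,t)-1,\qquad\forall\,x\in\Omega\cap B_R.
\]
Since $\delta\le1$, the scales $|x|^\tau/2<t\le1$ contribute at most $\tau\log_2(1/|x|)+2$ to the sum in \eqref{e-avg}. So \eqref{e-avg} implies (H) for small $\tau$.

Condition (H1) of \cite{LZLH} asks that $E$ contain a fixed fraction of the area of each sphere in a quasi-geometric sequence. Their condition (H2) asks for a spherical cap of fixed aperture. For (D), (H1) gives $\delta(0,t)\ge c$ for all small $t$, by the trace inequality and Lemma \ref{l-basic}(a). For (N), (H2) gives the same bound, by the strong maximum principle argument of \cite{LZLH} followed by (P2) and Lemma \ref{l-basic}(a). Both are therefore special cases of (H).
\end{remark}

\section{Solvability of the Dirichlet problem for fully nonlinear equations}

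Lemma \ref{l-tele} also settles the question of continuity for (N). As in \cite{LL}, a point $x_0\in\partial\Omega$ is \emph{regular} if $\overline Hg$ and $\underline Hg$ tend to $g(x_0)$ at $x_0$ for every $g\in C(\partial\Omega)$. We write $\delta_F$ and $\delta_{F^*}$ for the densities in Definition \ref{d-delta} which belong to $F$ and $F^*$. The sufficiency part of the next theorem is essentially due to Lee and Lee \cite{LL}. The new part is necessity for every $F$.

\begin{theorem}\label{t-wiener}
Let $F$ be uniformly elliptic and positively homogeneous. A point $x_0\in\partial\Omega$ is regular for $F(D^2u)=0$ if and only if
\begin{equation}\label{e-wiener}
\sum_{k=0}^\infty\delta_F(x_0,2^{-k})=\infty\qquad\text{and}\qquad\sum_{k=0}^\infty\delta_{F^*}(x_0,2^{-k})=\infty.
\end{equation}
\end{theorem}

\begin{proof}
Let $x_0=0$. If the first series diverges, Lemma \ref{l-basic}(c) shows that $b_R(x)\to0$ as $x\to0$, for every $R$. By \eqref{e-barrier}, $\limsup_{x\to0}\overline Hg(x)\le g(0)$ for continuous $g$. In the same way, divergence of the second series gives $\liminf_{x\to0}\underline Hg(x)\ge g(0)$. So \eqref{e-wiener} implies regularity.

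Suppose that the first series converges. Then $W(0,r)\to0$ as $r\to0$. By Lemma \ref{l-tele}, we can fix a dyadic $r$ such that, for every dyadic $t\le r$, there are $\sigma>0$ and $x_t\in B_t$ with $h_{B_r}^\sigma(x_t)>1/2$. Since $h_{B_r}^\sigma$ vanishes on $E\cap\bar B_r$, we have $x_t\in\Omega$.

Let $u=\underline Hg_1$. The convex function $g_1(x)=|x|$ is a subsolution, so $u(x)\ge|x|$. In particular $u\ge0$ in $\Omega$, and $u\ge r$ on $\Omega\cap\partial B_r$. Comparison in $\Omega\cap B_r$ gives $u\ge rh_{B_r}^\sigma$. Thus $u(x_t)\ge r/2$, while $x_t\to0$ and $g_1(0)=0$. So $0$ is not regular. If the second series converges, the same argument applies to $F^*$ and $-\overline H(-g_1)$.
\end{proof}

\begin{corollary}
The Dirichlet problem $F(D^2u)=0$ in $\Omega$, $u=g$ on $\partial\Omega$, has a solution in $C(\bar\Omega)$ for every $g\in C(\partial\Omega)$ if and only if \eqref{e-wiener} holds at every $x_0\in\partial\Omega$. The solution is then unique.
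\end{corollary}

\begin{proof}
If all boundary points are regular, $\overline Hg$ is a solution. Conversely, a solution in $C(\bar\Omega)$ equals both Perron solutions. So it is unique, and solvability for all $g$ makes every boundary point regular.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ai02} H. Aikawa, H\"older continuity of the Dirichlet solution for a general domain, Bull. London Math. Soc. 34 (2002), 691--702.
\bibitem{Ai15} H. Aikawa, Intrinsic ultracontractivity via capacitary width, Rev. Mat. Iberoam. 31 (2015).
\bibitem{AS} H. Aikawa, N. Shanmugalingam, H\"older estimates of $p$-harmonic extension operators, J. Differential Equations 220 (2006), 18--45.
\bibitem{An} A. Ancona, On strong barriers and an inequality of Hardy for domains in $\mathbb R^n$, J. London Math. Soc. 34 (1986), 274--290.
\bibitem{B} P. Bauman, A Wiener test for nondivergence structure, second-order elliptic equations, Indiana Univ. Math. J. 34 (1985), 825--844.
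\bibitem{CC} L. Caffarelli, X. Cabr\'e, Fully Nonlinear Elliptic Equations, Amer. Math. Soc., 1995.
\bibitem{CCKS} L. Caffarelli, M. Crandall, M. Kocan, A. \'Swi\c ech, On viscosity solutions of fully nonlinear equations with measurable ingredients, Comm. Pure Appl. Math. 49 (1996), 365--397.
\bibitem{CHMPZ} M. Cao, P. Hidalgo-Palencia, J. M. Martell, C. Prisuelos-Arribas, Z. Zhao, Elliptic operators in rough sets, and the Dirichlet problem with boundary data in H\"older spaces, arXiv:2311.03270.
\bibitem{DKK} H. Dong, D. Kim, S. Kim, The Dirichlet problem for second-order elliptic equations in non-divergence form with continuous coefficients: the two-dimensional case, arXiv:2504.00190.
\bibitem{GZ} R. Gariepy, W. Ziemer, A regularity condition at the boundary for solutions of quasilinear elliptic equations, Arch. Rational Mech. Anal. 67 (1977), 25--39.
\bibitem{GT} D. Gilbarg, N. Trudinger, Elliptic Partial Differential Equations of Second Order, Springer, 2001.
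\bibitem{HKM} J. Heinonen, T. Kilpel\"ainen, O. Martio, Nonlinear Potential Theory of Degenerate Elliptic Equations, Dover, 2006.
\bibitem{KM} T. Kilpel\"ainen, J. Mal\'y, The Wiener test and potential estimates for quasilinear elliptic equations, Acta Math. 172 (1994), 137--161.
\bibitem{KLW} M. Kim, S.-C. Lee, M. Weidner, Capacitary estimates for solutions to nonlocal Dirichlet problems, arXiv:2608.09503.
\bibitem{LL} K.-A. Lee, S.-C. Lee, The Wiener criterion for fully nonlinear elliptic equations, arXiv:2301.00960.
\bibitem{LZLH} Y. Lian, K. Zhang, D. Li, G. Hong, Boundary H\"older regularity for elliptic equations, J. Math. Pures Appl. 143 (2020), 311--333; arXiv:1804.01299.
\bibitem{LSW} W. Littman, G. Stampacchia, H. Weinberger, Regular points for elliptic equations with discontinuous coefficients, Ann. Scuola Norm. Sup. Pisa 17 (1963), 43--77.
\bibitem{Ma} J. Mal\'y, Pointwise estimates of nonnegative subsolutions of quasilinear elliptic equations at irregular boundary points, Comment. Math. Univ. Carolin. 37 (1996), 23--42.
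\bibitem{M63} V. Maz'ya, On the regularity at the boundary of solutions to elliptic equations and conformal mappings, Dokl. Akad. Nauk SSSR 152 (1963), 1297--1300.
\bibitem{M70} V. Maz'ya, On the continuity at a boundary point of solutions of quasi-linear elliptic equations, Vestnik Leningrad. Univ. 25 (1970), 42--55.
\bibitem{M14} V. Maz'ya, Notes on H\"older regularity of a boundary point with respect to an elliptic operator of second order, J. Math. Sci. 196 (2014).
\bibitem{M18} V. Maz'ya, Seventy five (thousand) unsolved problems in analysis and partial differential equations, Integral Equations Operator Theory 90 (2018).
\bibitem{S} Z. Shen, On fundamental solutions of generalized Schr\"odinger operators, J. Funct. Anal. 167 (1999), 521--564.
\bibitem{W} N. Wiener, The Dirichlet problem, J. Math. Phys. 3 (1924), 127--146.
\end{thebibliography}

\end{document}
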